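\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\mg}{m_{3/2}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The Gravitino and the Tower in M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gravitino Mass Conjecture asserts that a gravitino can become light in Planck units only together with an infinite tower of states. We prove it for all smooth four-dimensional vacua of classical eleven-dimensional supergravity whose curvature, injectivity radius and warping are under control at the Planck length. No assumption is made on topology, holonomy or supersymmetry, and any quantized flux is allowed. In this generality the bound on the tower mass is logarithmic in $\mg$, and we give a geometric condition under which it becomes a power law. The Minkowski case rests on a sharp inequality: some massive Kaluza--Klein boson has mass at most $2\mg$. For Scherk--Schwarz gravitini on Ricci-flat spaces covered by manifolds of special holonomy, we prove the strong form of the conjecture as an upper bound on the tower mass, with a universal constant. This last result uses the boundedness of the index of Calabi--Yau threefold pairs.
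\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nearly flat universe the gravitino mass $\mg$ measures the scale of supersymmetry breaking. Four-dimensional supergravity treats it as a free parameter, which can be made as small as one likes. It is natural to ask whether this freedom survives in quantum gravity.

The swampland program \cite{Vafa} suggests that it does not. According to the Distance Conjecture \cite{OV} and the Anti-de Sitter Distance Conjecture (ADC) \cite{LPV}, extreme limits of an effective field theory (EFT) are obstructed by towers of light states. Cribiori, L\"ust and Scalisi \cite{CLS} and, independently, Castellano, Font, Herr\'aez and Ib\'a\~nez \cite{CFHI} proposed that $\mg/M_P\to0$ is such a limit. Their Gravitino Mass Conjecture (GMC) states that an infinite tower then becomes massless and the EFT breaks down. The expected scaling of the tower mass is
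\be\label{scaling}
\frac{m}{M_P}\sim\Big(\frac{\mg}{M_P}\Big)^n,\qquad n=\mathcal O(1),
\ee
and the case $n=1$ is called the strong GMC.

The evidence in \cite{CLS,CFHI} comes from classes of models with known K\"ahler potential and superpotential, and related behaviour had been found in perturbative string constructions \cite{ABLT}. The recent constraints on $n$ in \cite{BLS} take the conjecture as an input. The closest work to a general derivation is that of Cribiori, Paraskevopoulou and Van Riet \cite{CPV}, who obtain the domain wall bound $\Lambda_{UV}^3\lesssim \mg M_P^2$ for anti-de Sitter flux vacua. Their argument works at constant dilaton and warping, estimates the flux density from the volume of a cycle, and compares cycle volumes as on a product manifold. It gives no information on Minkowski vacua.

Two difficulties stand in the way of a general proof. In Minkowski space the gravitino mass is not tied to any flux, so a lower bound on it needs a different origin. In anti-de Sitter space a quantized flux may have a very small norm, and a flux that is exact is not quantized at all.

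In this work we overcome both difficulties for smooth vacua of eleven-dimensional supergravity. We prove the GMC for all such vacua in the supergravity regime, at a logarithmic rate. We also prove power laws with exponent $n=3/7$ for all Freund--Rubin vacua and with $n=1$ for Scherk--Schwarz breaking on spaces of local special holonomy. We do not prove a power law in complete generality.

Several ingredients have precedents. The integrated Einstein equation is the tool of \cite{MN,GSVW}, and geometric bounds on spin-2 masses were developed in \cite{DT,DDMT}. That a small cosmological constant requires a large volume was noticed for an ensemble of $G_2$ flux vacua in \cite{ADV}. Compactness arguments under curvature bounds were applied to the landscape in \cite{AD} and to small Dirac eigenvalues in \cite{AS}. An effective lower bound on the Hodge spectrum is due to Mantuano \cite{Man}. Expanding a product of eigenmodes in a second eigenbasis is the idea of the geometric bootstrap \cite{BH}; see \cite{BBS} for spin manifolds. We do not know an earlier statement of the particular inequality in Theorem \ref{thm:dirac}.

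Section \ref{sec:statement} defines the vacua and states the results. Section \ref{sec:proof} proves the GMC, and section \ref{sec:strong} proves its strong form for special holonomy. Section \ref{sec:cutoff} draws the consequences for the cut-off, and section \ref{sec:concl} concludes. A geometric estimate is proved in the appendix.

\section{Gravitino Mass and Kaluza--Klein Tower}\label{sec:statement}

We first fix the class of vacua and recall their mass operators. We then state the theorems and relate them to the ADC.

\subsection{Smooth vacua}

We use units $2\pi\ell_{11}=1$, in which the eleven-dimensional gravitational coupling is $1/\kappa^2=4\pi$. A \emph{vacuum} is a smooth solution of the two-derivative field equations of the form
\be
ds^2=e^{2A}ds_4^2+ds^2_M,\qquad G=f\,\mathrm{vol}_4+F .
\ee
Here $ds_4^2$ is maximally symmetric with $R_{\mu\nu}=\Lambda g_{\mu\nu}$, and $M$ is a closed connected spin seven-manifold of volume $\V$. The warping $A$ is a function on $M$, $f$ is a constant, and $F$ is a closed four-form on $M$.

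We impose flux quantization. The periods of $2F$ are integers \cite{Witten}, and if $F=0$ the seven-form flux
\be
N=f\int_M e^{-4A}
\ee
is an integer.\footnote{Torsion and one-loop terms can shift $N$ by a fraction. We use only that $|N|\ge1$ when $F=0$ and $f\neq0$.} A constant shift of $A$ rescales $ds_4^2$, and we fix it by $\int_M e^{2A}=\V$. Then
\be
M_P^2=4\pi\V,\qquad w\equiv\min_M e^{A}\le1 .
\ee

The external Einstein equation and the flux equation read
\begin{align}
\tfrac14\nabla^2e^{4A}&=\Lambda e^{2A}+\tfrac13f^2e^{-4A}+\tfrac16e^{4A}|F|^2,\label{einstein}\\
d\big(e^{4A}{*F}\big)&=\pm fF,\label{maxwell}
\end{align}
where $|F|^2=F_{mnpq}F^{mnpq}/4!$ and the sign depends on the orientation. Integrating \eqref{einstein} gives
\be\label{integrated}
-\Lambda\V=\frac{f^2}{3}\int_Me^{-4A}+\frac16\int_Me^{4A}|F|^2 .
\ee
There are therefore no de Sitter vacua \cite{MN}. If $\Lambda=0$, then $f=F=0$, eq.~\eqref{einstein} forces $A=0$, and $M$ is Ricci-flat.

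We need three standard facts about the spectrum.
\begin{itemize}
\item The spin-2 masses $0=m_0<m_1\le m_2\le\dots$ are determined by the min-max principle for the quotient \cite{BE}
\be\label{rayleigh}
\frac{\int_Me^{4A}|\nabla Y|^2}{\int_Me^{2A}Y^2},
\ee
whose eigenvalues are the $m_k^2$.
\item For $\Lambda=0$ the gravitino masses are the absolute values of the eigenvalues of the Dirac operator $D$ of $M$ \cite{DNP}.
\item For $\Lambda<0$ unitarity requires the Lagrangian mass of every gravitino to obey \cite{DW,CLS}
\be\label{unitarity}
\mg^2\ge-\Lambda/3 .
\ee
\end{itemize}
Throughout, $\mg$ is the Lagrangian mass of any gravitino for which it is non-zero. Partial supersymmetry breaking is thus included.

We call a vacuum \emph{controlled} if the sectional curvature, the injectivity radius and the warping satisfy
\be\label{control}
|\mathrm{sec}_M|\le1,\qquad \mathrm{inj}_M\ge1,\qquad|\nabla A|\le1 .
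\ee
These conditions say that the background has no structure shorter than the Planck length. The symbols $c$ and $C$ denote positive constants that may change from line to line but never depend on the vacuum.

Finally, we attach two numbers to the Riemannian manifold $M$. Let $\mu^2$ be the smallest positive eigenvalue of the Hodge Laplacian on forms of all degrees. Let $\nu$ be the infimum of the $L^2$ norms of closed, non-exact four-forms with half-integer periods, with $\nu=\infty$ if there are none. We set
\be
\sigma=\min\{\mu,\ \nu,\ \V^{-1/2}\}.
\ee

\subsection{The GMC as a theorem}

\begin{theorem}\label{thm:gmc}
Consider a controlled vacuum with $0<\mg<M_P$, and let $\LL=\log(M_P/\mg)$.
\begin{enumerate}
\item[(i)] For every $k\ge1$,
\be\label{logbound}
\frac{m_k}{M_P}\le\frac{C\,k^{1/7}}{\sqrt{\LL}} .
\ee
Moreover, at least $c\LL$ spin-2 states have mass below $CM_P/\sqrt\LL$.
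\item[(ii)] If $\sigma\ge\V^{-q}$ for some $q\geq1/2$, then for every $k\ge1$
\be\label{powerbound}
\frac{m_k}{M_P}\le C\,k^{1/7}\Big(\frac{\mg}{M_P}\Big)^{\frac1{2q+2}} .
\ee
\end{enumerate}
\end{theorem}

Part (i) is the GMC. Along any sequence of controlled vacua with $\mg/M_P\to0$, every level of the Kaluza--Klein (KK) graviton tower becomes massless in Planck units. The topology and the fluxes may change along the sequence.

Part (ii) shows what a violation of every power law would require: $\mu$ or $\nu$ must decay faster than any power of the volume. When a fixed metric is scaled up by $g\to t^2g$, one has $\mu\propto t^{-1}$, $\nu\propto t^{-1/2}$ and $\V^{-1/2}\propto t^{-7/2}$. In that limit $q=1/2$ and the exponent is $1/3$.

The Minkowski case depends on the following inequality. It holds in every dimension and does not need \eqref{control}.

\begin{theorem}\label{thm:dirac}
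On a closed spin manifold with non-negative scalar curvature, every non-zero Dirac eigenvalue $\lambda$ satisfies
\be\label{half}
\mu\le2|\lambda| .
\ee
The constant $2$ is optimal. In particular, every Minkowski vacuum contains a massive KK boson of mass at most $2\mg$.
\end{theorem}

To state the strong form, suppose that $M$ is Ricci-flat and that its universal cover $\widetilde M$ has a non-zero parallel spinor. All closed Ricci-flat seven-manifolds known to us are of this kind; see \cite{Acharya} for a discussion. The parallel spinors of $\widetilde M$ span a flat subbundle $P$ of the spinor bundle of $M$, and $D^2=\nabla^*\nabla$ preserves the sections of $P$.

We call the corresponding modes \emph{Scherk--Schwarz gravitini} \cite{SS}. They are the gravitini of the supersymmetries that the local geometry preserves, together with their KK excitations. On a flat manifold every gravitino is of this type.

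\begin{theorem}\label{thm:strong}
There is a universal constant $C_*$ such that, for every such $M$ and every massive Scherk--Schwarz gravitino,
\be\label{strong}
m_k\le C_*\,k\,\mg\qquad\text{for all }k\ge1 .
\ee
Condition \eqref{control} is not needed. The exponent $n=1$ cannot be increased, and $C_*\ge264$.
\end{theorem}

\subsection{The GMC and the ADC}

For $\Lambda<0$ our proof uses the gravitino mass only through \eqref{unitarity}. Theorem \ref{thm:gmc} therefore also holds with $\mg$ replaced by $\sqrt{-\Lambda/3}$. This proves the qualitative part of the ADC for controlled vacua, supersymmetric or not.

One should not expect \eqref{strong} to extend to anti-de Sitter space. The supersymmetric Freund--Rubin solutions announced in \cite{Aikot} have unbounded $m_1/\mg$. We show in section \ref{sec:FR} that they obey a power law nonetheless.

\section{Eleven-dimensional Vacua and the GMC}\label{sec:proof}

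We now prove Theorems \ref{thm:gmc} and \ref{thm:dirac}. The main step is the following bound.

\begin{proposition}\label{prop:key}
In every controlled vacuum,
\be\label{key}
\mg\ge c\,\sigma\,w^2\,\V^{-1/2}.
\ee
\end{proposition}

We treat Minkowski and anti-de Sitter vacua in turn. We use freely that, under \eqref{control}, a ball of radius $\rho\le2$ has volume between $c\rho^7$ and $C\rho^7$ \cite{Petersen}. In particular $\V\ge c$.

\subsection{4D Minkowski}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
Regard the spinor bundle $S$ as a real vector bundle, with the real part of the Hermitian product as its metric. Clifford multiplication by an orthonormal frame $e_a$ is then skew-symmetric, so that
\be\label{cliff}
\langle\psi,e_a\psi\rangle=0,\qquad\langle e_a\psi,e_b\psi\rangle=\delta_{ab}|\psi|^2 .
\ee
On $S\otimes_{\mathbb R}S$ consider the self-adjoint operator $\DD=\sum_a(e_a\otimes1)\nabla_a$.

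The complexification of this bundle is a sum of copies of $S\otimes_{\mathbb C}S^*$, up to the sign of Clifford multiplication. The usual identification of bispinors with forms turns $S\otimes_{\mathbb C}S^*$ into the bundle of complex forms in even dimension, and into one half of it in odd dimension. It turns the twisted Dirac operator into $d+d^\dagger$ \cite{LM}. Hence every non-zero eigenvalue $x$ of $\DD$ satisfies $|x|\ge\mu$.

Let $D\psi=\lambda\psi$ with $\lambda>0$; for $\lambda<0$ reverse the signs of $D$ and $\DD$. Put $u=|\psi|^2$ and $\Phi=\psi\otimes\psi$. Then
\be
\DD\Phi=\lambda\Phi+\Xi,\qquad \Xi=\sum_ae_a\psi\otimes\nabla_a\psi .
\ee
By \eqref{cliff}, $\langle\Phi,\Xi\rangle=0$ and $|\Xi|^2=u|\nabla\psi|^2$ at every point.

The Lichnerowicz formula gives $\nabla^*\nabla\psi=(\lambda^2-R/4)\psi$, with $R$ the scalar curvature. Pairing it with $u\psi$ and integrating by parts, we find
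\be
\int u|\nabla\psi|^2+\frac12\int|\nabla u|^2=\int\Big(\lambda^2-\frac R4\Big)u^2 .
\ee
Since $R\geq0$ and $|\Phi|^2=u^2$, this implies $\|\Xi\|^2\le\lambda^2\|\Phi\|^2$ in $L^2$. Therefore
\be\label{moments}
(\Phi,\DD\Phi)=\lambda\|\Phi\|^2,\qquad\|\DD\Phi\|^2\le2\lambda^2\|\Phi\|^2 .
\ee
Expand $\Phi=\sum_j\Phi_j$ in eigenspaces of $\DD$, with eigenvalues $x_j$. From \eqref{moments},
\be\label{sumrule}
\sum_jx_j\,(2\lambda-x_j)\,\|\Phi_j\|^2\ge0 .
\ee
The first relation in \eqref{moments} shows that $\Phi_j\neq0$ for some $x_j\neq0$. If no $x_j$ lay in $(0,2\lambda]$, the sum in \eqref{sumrule} would be strictly negative. Thus $\mu\le2\lambda$.

On a circle of radius $R_0$ with antiperiodic spinors, $\mu=1/R_0$ and $\lambda=1/(2R_0)$, so equality holds. The same is true for its product with a small periodic torus.

It remains to identify $\mu$ with a mass. In seven dimensions, $d$ and Hodge duality map every positive Hodge eigenvalue to an eigenvalue on coexact $p$-forms with $p\le3$. In a Minkowski vacuum these eigenvalues are the squared masses of the gravitons and vectors coming from the metric ($p=0,1$), and of the vectors and scalars coming from the three-form ($p=2,3$) \cite{DNP}.
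\end{proof}

In a Minkowski vacuum $w=1$. Theorem \ref{thm:dirac} gives $\mg\ge\sigma/2$, and \eqref{key} follows from $\V\ge c$.

\subsection{4D anti-de Sitter}

By \eqref{unitarity} it is enough to show that
\be\label{adskey}
-\Lambda\V\ge c\,\sigma^2w^4 .
\ee
Since $\Lambda<0$, eq.~\eqref{integrated} shows that $f$ and $F$ are not both zero. There are three cases.

\emph{Case $F=0$.} Here $|N|\ge1$, and $\int e^{-4A}\le\V w^{-4}$. Thus
\be
-\Lambda\V=\frac{N^2}{3\int e^{-4A}}\ge\frac{w^4}{3\V}\ge\frac{\sigma^2w^4}{3}.
\ee

\emph{Case $f=0$.} By \eqref{maxwell} the form $e^{4A}{*F}$ is closed. If $F$ were exact, Stokes' theorem would give $\int e^{4A}|F|^2=0$. So $F$ is not exact, its norm is at least $\nu$, and
\be
-\Lambda\V\ge\tfrac16w^4\nu^2 .
\ee

\emph{Case $f\ne0$ and $F\neq0$.} Now \eqref{maxwell} says that $F$ is exact, so its quantization gives nothing. We use the Hodge gap instead. Write $F=dB$ with $B$ coexact, so that $\|B\|\le\|F\|/\mu$. Then
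\be
w^4\|F\|^2\le\int dB\wedge e^{4A}{*F}=\pm f\int B\wedge F\le\frac{|f|}{\mu}\,\|F\|^2 .
\ee
Hence $|f|\ge\mu w^4$. On the unit ball around a minimum of $A$ we have $e^{-4A}\ge e^{-4}w^{-4}$, so $\int e^{-4A}\ge cw^{-4}$. The first term of \eqref{integrated} then gives $-\Lambda\V\ge c\mu^2w^4$.

This proves \eqref{adskey} and completes the proof of Proposition \ref{prop:key}.

\subsection{The tower}

We need two more facts. The first is proved in the appendix.

\begin{lemma}\label{lem:gap}
In a controlled vacuum, $\mu$, $\nu$ and $w$ are all at least $e^{-C\V}$.
\end{lemma}

\begin{lemma}\label{lem:tower}
In a controlled vacuum, $m_k\le Ck^{1/7}w$ for all $k\geq1$. Moreover, at least $c\V$ of the masses $m_0,m_1,\dots$ are below $C$.
\end{lemma}

\begin{proof}
For $\rho\le1$, take the function $Y=\max\{\rho-\mathrm{dist}(y,\cdot),0\}$. It has $\int|\nabla Y|^2\le C\rho^7$ and $\int Y^2\ge c\rho^9$, and $A$ varies by at most $1$ between $y$ and any point of its support. Its quotient \eqref{rayleigh} is therefore at most $Ce^{2A(y)}/\rho^2$. By min-max, $k+1$ such functions with disjoint supports bound $m_k^2$ by the largest of their quotients.

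The unit ball around a minimum of $A$ contains $k+1$ disjoint balls of radius $\rho=ck^{-1/7}$, and $e^A\le e\,w$ on it. This gives the first claim.

For the second, choose a maximal set of points $y_1,\dots,y_J$ at mutual distance at least $2$. The balls of radius $2$ around them cover $M$, so $J\ge c\V$. The unit balls around them are disjoint, so
\be
\sum_ie^{2A(y_i)}\le C\int_M e^{2A}=C\V\le C'J .
\ee
At least half of the points thus have $e^{2A(y_i)}\le2C'$. Use the corresponding functions with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gmc}]
Put $z=w\V^{-1/2}$. Since $M_P^2=4\pi\V$, Proposition \ref{prop:key} and Lemma \ref{lem:tower} read
\be\label{pair}
\frac{\mg}{M_P}\ge c\,\sigma z^2,\qquad\frac{m_k}{M_P}\le Ck^{1/7}z .
\ee
By Lemma \ref{lem:gap} and $\V\geq c$, the first inequality gives $\mg/M_P\ge e^{-C\V}$, that is,
\be\label{volumebound}
\V\ge c\LL .
\ee
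Then $z\le\V^{-1/2}\le C/\sqrt\LL$, which proves \eqref{logbound}. The second claim of Lemma \ref{lem:tower} supplies at least $c\V\ge c\LL$ states with $m/M_P\le C/\sqrt\V\le C/\sqrt\LL$. This proves (i).

If $\sigma\ge\V^{-q}$, then $\sigma\ge z^{2q}$ because $w\le1$. Thus $\mg/M_P\ge cz^{2q+2}$, and (ii) follows from the second inequality in \eqref{pair}.
\end{proof}

\subsection{Freund--Rubin vacua}\label{sec:FR}

If $F=0$ and $A=0$, the manifold $M$ is Einstein with non-negative curvature, and \eqref{control} can be dropped. We use Cheng's theorem \cite{Cheng}, which for a closed seven-manifold with $\mathrm{Ric}\ge0$ states that
\be\label{cheng}
m_k\le\frac{\sqrt{154}\;k}{\diam M}.
\ee

\begin{proposition}\label{prop:FR}
Every Freund--Rubin vacuum with flux $N\neq0$ satisfies
\be
\frac{m_k}{M_P}\le13\,k\,\Big(\frac{\mg}{|N|\,M_P}\Big)^{3/7}.
\ee
\end{proposition}

\begin{proof}
Here $N=f\V$ and $\Lambda=-f^2/3$, so $\mg\ge|N|/(3\V)$. This is the Freund--Rubin case of the bound of \cite{CPV}. It gives $\V^{-3/2}\le3\sqrt{4\pi}\,\mg/(|N|M_P)$.

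Bishop's inequality gives $\V\le\frac{16\pi^3}{105}(\diam M)^7$. With \eqref{cheng} this yields $m_k/M_P\le4.4\,k\,\V^{-9/14}$. Combining the two estimates and using $4.4\,(3\sqrt{4\pi})^{3/7}<13$ proves the claim.
\end{proof}

\section{Special Holonomy and the Strong GMC}\label{sec:strong}

We now prove Theorem \ref{thm:strong}. We use real eight-component spinors. Let $H$ be the holonomy group of the flat bundle $P$, that is, the image of $\pi_1(M)$ in the orthogonal group of the parallel spinors on $\widetilde M$. We first bound $m_k/\mg$ by the order of $H$, and then bound this order.

\subsection{The gravitino mass and the order of the twist}

Suppose that $H$ is finite, and let $M_H\to M$ be the cover of degree $|H|$ on which $P$ has trivial holonomy. Then
\be\label{coverdiam}
\diam M_H\le2|H|\diam M .
\ee
Otherwise a minimizing geodesic in $M_H$ would contain $|H|+1$ points at mutual distance greater than $2\diam M$. Each of them lies within $\diam M$ of one of the $|H|$ points of a fixed fibre, which is a contradiction.

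On $M_H$, expand a Scherk--Schwarz wave function in parallel spinors. Its components are eigenfunctions of the scalar Laplacian with eigenvalue $\mg^2>0$. The theorem of Zhong and Yang \cite{ZY} states that the first positive eigenvalue on a closed manifold with $\mathrm{Ric}\ge0$ is at least $\pi^2/\diam^2$. Hence $\mg\ge\pi/(2|H|\diam M)$, and \eqref{cheng} gives
\be\label{Hbound}
m_k\le\frac{2\sqrt{154}}{\pi}\,|H|\,k\,\mg\le8\,|H|\,k\,\mg .
\ee

\subsection{A universal bound on the twist}

We show that $|H|$ is bounded by a universal constant, which proves \eqref{strong}.

By the Cheeger--Gromoll theorem \cite{CG}, $\widetilde M=X\times\mathbb R^j$ with $X$ compact and simply connected, and isometries respect this product. The isometry group of $X$ is finite, since Killing vectors on $X$ are parallel and $b_1(X)=0$. By the classification of holonomy groups with a parallel spinor \cite{Wang}, $X$ is a point, a K3 surface, a Calabi--Yau threefold with holonomy $SU(3)$, or a manifold with holonomy $G_2$.

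Let $H'$ be the image of $\pi_1(M)$ in the linear group of the parallel forms on $\widetilde M$. For a parallel spinor $\eta$, the bispinor $\eta\otimes\eta$ is a parallel form. An element that fixes all parallel forms therefore sends each $\eta$ to $\pm\eta$, and so acts on $P$ as $\pm1$. Thus $|H|\le2|H'|$.

The parallel forms on $\widetilde M$ are spanned by products of parallel forms on $X$ and constant forms on $\mathbb R^j$. We can therefore bound the action on each factor separately. We use Minkowski's theorem that the orders of the finite subgroups of $GL_b(\mathbb Z)$ are bounded in terms of $b$.

\emph{Flat factor.} The image of $\pi_1(M)$ in the isometries of $\mathbb R^j$ is discrete and cocompact. By Bieberbach's theorem its linear part is conjugate to a finite subgroup of $GL_j(\mathbb Z)$, with $j\le7$.

\emph{K3.} Parallel forms inject into cohomology, on which the isometries act through a finite subgroup of $GL_{24}(\mathbb Z)$.

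\emph{$G_2$.} There is one parallel form, up to scale, in each of the degrees $0,3,4,7$. Isometries act on them by signs.

\emph{Calabi--Yau threefold.} The parallel forms are generated by the K\"ahler form $\omega$ and by $\mathrm{Re}\,\Omega$, $\mathrm{Im}\,\Omega$. An isometry sends $\omega$ to $\pm\omega$, so the holomorphic isometries form a subgroup $K$ of index at most two. The group $K$ multiplies $\Omega$ by the $r$-th roots of unity, for some $r$, and the full action on parallel forms has order at most $2r$.

Minkowski's theorem would bound $r$ only in terms of $b_3(X)$. To obtain a bound independent of $X$ we use the index theorem for threefold pairs (\cite[Theorem 1.13]{Xu}, \cite[Corollary 1.6]{JL}; see the account in \cite{ETW}):
\begin{quote}
There is a positive integer $I$ with the following property. Let $(Z,\Delta)$ be a complex projective klt pair of dimension three, with $K_Z+\Delta\sim_{\mathbb Q}0$ and with the coefficients of $\Delta$ of the form $1-1/b$, $b\in\mathbb N$. Then $I(K_Z+\Delta)\sim0$.
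\end{quote}
The threefold $X$ is projective because $h^{2,0}(X)=0$. Let $\pi:X\to Z=X/K$ be the quotient map. Then $K_X=\pi^*(K_Z+\Delta)$, where $\Delta$ is the branch divisor with coefficients $1-1/b$, and $(Z,\Delta)$ is klt \cite[Proposition 5.20]{KM}.

By the index theorem, $I(K_Z+\Delta)$ has a trivializing section. Its pull-back is a non-zero $K$-invariant holomorphic section of $K_X^{\otimes I}$, and hence a constant multiple of $\Omega^{\otimes I}$. So $r$ divides $I$. This bounds $|H|$ in all cases.

\subsection{Optimality}

Let $W$ be a Calabi--Yau threefold or $K3\times T^2$. Let $h$ be a holomorphic automorphism of finite order with $h^*\Omega=e^{2\pi i/r}\Omega$. Yau's theorem, applied to an invariant K\"ahler class, gives an $h$-invariant Ricci-flat metric. Consider
\be
M=(W\times\mathbb R)/\mathbb Z,\qquad (y,t)\sim(h(y),\,t+2\pi R_0).
\ee
The form $\Omega$ is the square of a parallel spinor. For one of the two lifts of $h$, this spinor acquires the phase $e^{i\pi/r}$ around the circle. This gives a Scherk--Schwarz gravitino with $\mg=1/(2rR_0)$. For large $R_0$ the lightest massive graviton has $m_1=1/R_0$, so
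\be
m_1=2r\,\mg .
\ee
As $R_0\to\infty$ this ratio stays fixed while $\mg/M_P\to0$. No exponent $n>1$ is therefore possible.

There is a K3 surface with an automorphism of order $66$ that acts faithfully on the holomorphic two-form \cite{MO}. Take the power that acts as $e^{2\pi i\cdot17/66}$, and combine it with a rotation of the square torus that acts on $dz$ as $-i$. Since $\frac{17}{66}-\frac14=\frac1{132}$, we get $r=132$ and $C_*\ge264$. This completes the proof of Theorem \ref{thm:strong}.

The same construction shows that any proof of \eqref{strong} must bound $r$ for all Calabi--Yau threefolds. The strong GMC with a universal constant thus contains a case of the index problem of birational geometry.

\section{Gravitino and the Cut-off}\label{sec:cutoff}

The GMC also predicts that the EFT breaks down. In a warped vacuum, the lowest energy at which a four-dimensional observer can probe the eleven-dimensional Planck scale is $\Lambda_*=w$ in our units. The first line of the proof of Theorem \ref{thm:gmc} gives $\Lambda_*/M_P=z/\sqrt{4\pi}$, and \eqref{volumebound} then implies
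\be
\Lambda_*\le\frac{C\,M_P}{\sqrt{\log(M_P/\mg)}} .
\ee
The cut-off therefore goes to zero in four-dimensional Planck units with the gravitino mass. This has the form of the species bound \cite{Dvali} for the $c\LL$ states found in Theorem \ref{thm:gmc}.

Proposition \ref{prop:key} gives a sharper statement. Multiplying \eqref{key} by $M_P^2$ and using $w\le1$, we find
\be\label{dw}
\mg M_P^2\ge c\,\big(\sigma\sqrt\V\big)\,\Lambda_*^3 .
\ee
Whenever $\mu$ and $\nu$ are at least $\V^{-1/2}$, the bracket equals one and \eqref{dw} is the domain wall bound of \cite{CPV}. Under this condition the bound is thus established for warped vacua of any topology, for exact fluxes, and also in Minkowski space, where there is no flux to discharge.

\section{Conclusions}\label{sec:concl}

We have proved the GMC for all controlled four-dimensional vacua of eleven-dimensional supergravity. The mechanism is the same in Minkowski and in anti-de Sitter space. A light gravitino requires a large volume, strong warping, a small Hodge eigenvalue or a quantized flux of small norm. When the geometry has no structure below the Planck length, each of the last three forces a large volume as well, and the volume brings the tower.

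In Minkowski space we found more. A massive gravitino is never lighter than half of the lightest massive KK boson. For Scherk--Schwarz gravitini the whole graviton tower is bounded linearly in $\mg$, with a constant that does not depend on the manifold.

These results concern classical, smooth solutions. They do not cover singular sources or vacua produced by quantum effects, and in particular they say nothing about de Sitter space. Theorem \ref{thm:gmc} also excludes an M-theory circle shorter than the Planck length, although Theorems \ref{thm:dirac} and \ref{thm:strong} and Proposition \ref{prop:FR} do not.

The main open question is whether the logarithm in \eqref{logbound} can always be replaced by a power. By Theorem \ref{thm:gmc}(ii), it would suffice to bound $\mu$ and $\nu$ below by a power of the volume for solutions of the field equations. Our proof of Lemma \ref{lem:gap} does not use these equations, which leaves room for such an improvement.

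\appendix

\section{Lower bounds on the Hodge gap and the flux norm}

We prove Lemma \ref{lem:gap}. A lower bound on $\mu$ in terms of the volume was obtained by a \v{C}ech method in \cite{Man}. We give a version of that argument in the sup norm, which also yields the bound on $\nu$. Since $\V\ge c$, constants and powers of $\V$ can be absorbed into $e^{C\V}$.

\emph{Warping.} A minimizing geodesic of length $s$ carries at least $s/2$ centres of disjoint unit balls, so $\diam M\le C\V$. The normalization of $A$ gives $\max A\ge0$. Since $|\nabla A|\le1$, we obtain $w\ge e^{-C\V}$.

\emph{A good cover.} Choose a maximal set of points $y_i$ at mutual distance at least $1/8$, and let $U_i$ be the ball of radius $1/4$ around $y_i$. By \eqref{control} and comparison geometry \cite{Petersen}, the following hold.
\begin{itemize}
\item There are at most $C\V$ balls, and each meets at most $C$ others.
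\item There is a subordinate partition of unity $\chi_i$ with $|d\chi_i|\le C$.
\item Every non-empty intersection $U_{i_0}\cap\dots\cap U_{i_q}$ is geodesically convex, of diameter at most $1/2$.
\end{itemize}
Apply the radial homotopy formula in normal coordinates centred at a point of such an intersection. It shows that every closed form $\beta$ of positive degree on the intersection has a primitive with sup norm at most $C\|\beta\|_\infty$.

\emph{The nerve.} The \v{C}ech coboundary $\delta$ on real cochains is a matrix of size at most $C\V$. Its entries are $0$ or $\pm1$, with at most $C$ non-zero entries in each row and column. We draw two consequences.
\begin{enumerate}
\item[(a)] Every coboundary $\zeta$ can be written as $\delta b$ with $\|b\|_\infty\le e^{C\V}\|\zeta\|_\infty$. Indeed, the non-zero eigenvalues of $\delta^T\delta$ are at most $C$. Their product is, up to sign, a coefficient of the characteristic polynomial, and hence a positive integer. The smallest of them is therefore at least $C^{-C\V}$.
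\item[(b)] The space of cycles, $\ker\delta^T$, is spanned by integer vectors with entries at most $e^{C\V}$. Indeed, by Cramer's rule it is spanned by vectors whose entries are minors of $\delta^T$, and these are bounded by Hadamard's inequality.
\end{enumerate}

\emph{From forms to cochains.} Let $\beta$ be a closed $p$-form on $M$, with $p\ge1$. On the sets of the cover and their intersections, solve in turn
\be
d\eta_0=\beta,\qquad d\eta_q=\delta\eta_{q-1}\quad(1\le q\le p-1),
\ee
where $\eta_q$ is a $q$-cochain of $(p-1-q)$-forms. Each right-hand side is closed. We can thus choose all $\eta_q$ and $d\eta_q$ with sup norm at most $C\|\beta\|_\infty$.

The cochain $\zeta=\delta\eta_{p-1}$ is a real cocycle with $\|\zeta\|_\infty\le C\|\beta\|_\infty$. Up to sign, it represents the class of $\beta$ under the de Rham isomorphism \cite{BT}.

Suppose that $\beta$ is not exact and has integer periods. Then $\zeta$ takes a non-zero integer value on one of the cycles in (b). Hence
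\be\label{periodbound}
\|\beta\|_\infty\ge e^{-C\V}.
\ee

\emph{From cochains back to forms.} Suppose instead that $\beta$ is exact. Write $\zeta=\delta b$ as in (a), and set $\eta'_{p-1}=\eta_{p-1}-b$. Then $\delta\eta'_{p-1}=0$ and $d\eta'_{p-1}=d\eta_{p-1}$.

We descend in $q$. Given $\eta'_q$ with $q\ge1$, $\delta\eta_q'=0$ and $d\eta'_q=d\eta_q$, define
\be
\xi_{i_0\dots i_{q-1}}=\sum_i\chi_i\,(\eta'_q)_{i\,i_0\dots i_{q-1}},\qquad\eta'_{q-1}=\eta_{q-1}-d\xi .
\ee
Then $\delta\xi=\eta'_q$. It follows that $\delta\eta'_{q-1}=\delta\eta_{q-1}-d\eta_q=0$ and $d\eta'_{q-1}=d\eta_{q-1}$. Also,
\be
\|d\xi\|_\infty\le C\big(\|\eta'_q\|_\infty+\|d\eta_q\|_\infty\big).
\ee
After at most six steps we reach $\eta'_0$ with $\delta\eta_0'=0$. It defines a global form $\alpha$ with
\be\label{primitive}
d\alpha=\beta,\qquad\|\alpha\|_\infty\le e^{C\V}\|\beta\|_\infty .
\ee

\emph{Passing to $L^2$.} Let $\beta$ be an eigenform of the Hodge Laplacian with eigenvalue at most $1$. The Weitzenb\"ock formula and the curvature bound give $-\nabla^2|\beta|^2\le C|\beta|^2$. Moser's mean value inequality on unit balls then gives
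\be\label{moser}
\|\beta\|_\infty\le C\|\beta\|_2 .
\ee

If $F$ is closed and not exact, with half-integer periods, apply \eqref{periodbound} and \eqref{moser} to the harmonic representative of $2F$. Its $L^2$ norm is at most $2\|F\|_2$, so $\nu\ge e^{-C\V}$.

Finally, suppose that $\mu\le1$. Every positive Hodge eigenvalue has an exact eigenform, so let $\beta$ be exact with eigenvalue $\mu^2$. Then $\|d^\dagger\beta\|_2=\mu\|\beta\|_2$. With $\alpha$ as in \eqref{primitive},
\be
\|\beta\|_2^2=(d^\dagger\beta,\alpha)\le\mu\|\beta\|_2\,\sqrt\V\,\|\alpha\|_\infty\le\mu\,e^{C\V}\|\beta\|_2^2 ,
\ee
where the last step uses \eqref{moser}. Hence $\mu\ge e^{-C\V}$, and Lemma \ref{lem:gap} is proved.

\end{document}
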